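\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\HT}{\overline{\mathrm{HT}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}

\title{Entropy expansiveness of flows away from homoclinic tangencies}
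\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $C^1$ vector field away from homoclinic tangencies is asymptotically entropy expansive, with a locally uniform rate and with no assumption on its singularities. If the singular set is totally disconnected, for instance finite, the flow is robustly entropy expansive. Robust entropy expansiveness also holds for every partially hyperbolic set with two-dimensional center. On the other hand, we construct a partially hyperbolic flow with two-dimensional center such that the topological entropy of $C^1$ diffeomorphisms is not upper semicontinuous at its time-one map.
\end{abstract}

\maketitle

\section{Statements and results}

Entropy can jump up in a limit only if some complexity is hidden at arbitrarily small scales. For a homeomorphism $f$ of a compact metric space, Bowen \cite{Bow72} measured this complexity by
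\[
h^*(f,\ep)=\sup_x\htop(f,B_\infty(x,\ep)),\quad
B_\infty(x,\ep)=\{y: d(f^nx,f^ny)\le\ep\ \ \forall n\in\Z\}.
\]
The map is \emph{entropy expansive} if $h^*(f,\ep)=0$ for some $\ep>0$, and \emph{asymptotically entropy expansive} if $h^*(f,\ep)\to0$ as $\ep\to0$. The second property is strictly stronger than the upper semicontinuity of the metric entropy (see \cite{Dow}). It holds for all $C^\infty$ maps \cite{Buz}. In the $C^1$ category, Liao, Viana and Yang \cite{LVY} proved that diffeomorphisms away from homoclinic tangencies are robustly entropy expansive.

This theorem does not apply to time-one maps of flows, because the flow direction need not be part of a dominated splitting. Rold\'an, Saghin and Yang \cite{RSY} considered the set $\mathfrak X^1_2(M)$ of $C^1$ partially hyperbolic vector fields with two-dimensional center. They proved that the topological entropy is upper semicontinuous on this set, and that its elements without singularities are entropy expansive.

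Singularities are a further obstacle. Pacifico, F.~Yang and J.~Yang proved robust entropy expansiveness for sectional hyperbolic sets with hyperbolic singularities \cite{PYY1}, and later treated an open and dense set of star flows \cite{PYY2}. The work closest to ours is due to Shi, F.~Yang and J.~Yang \cite{SYY}. For vector fields away from tangencies with hyperbolic singularities, they showed that the entropy can be computed with a countable partition, and that it is upper semicontinuous at $\mu$ up to an error proportional to $\mu(\Sing X)$. Liao, Tao, Tong and Yang \cite{LTTY} obtained semicontinuity results for $C^{1+\alpha}$ singular flows from the continuity of Lyapunov exponents. Li and Liu \cite[\S16.1]{LL} report that upper semicontinuity of the metric entropy has recently been extended to all vector fields away from tangencies. We have not seen that proof, and we claim no priority for semicontinuity alone. Our goal is the stronger property of (asymptotic) entropy expansiveness, for arbitrary singularities.

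Let $M$ be a closed Riemannian manifold of dimension $d$, and let $\mathfrak X^1(M)$ be its space of $C^1$ vector fields. The flow of $X$ is $\phi^X_t$, or just $\phi_t$, and its set of zeros is $\Sing X$. Let $\mathrm{HT}$ be the set of vector fields with a hyperbolic periodic orbit whose stable and unstable manifolds have a non-transverse intersection. We say that $X$ is \emph{away from tangencies} if $X\notin\HT$. The open set $\mathfrak X^1(M)\setminus\HT$ contains $\mathfrak X^1_2(M)$ and all star vector fields.

\begin{maintheorem}\label{thm:A}
Let $X\in\mathfrak X^1(M)\setminus\HT$. There are a $C^1$ neighborhood $\cU$ of $X$ and constants $C,\ep_*>0$ such that the following hold for every $Y\in\cU$:
\begin{enumerate}
\item $h^*(\phi^Y_1,\ep)\le C\ep\log(1/\ep)$ for all $0<\ep\le\ep_*$.
\item If $\Sing X$ is totally disconnected, then $h^*(\phi_1^Y,\ep_*)=0$.
\end{enumerate}
\end{maintheorem}

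Part (2) is the counterpart for flows of the theorem of \cite{LVY}. It applies whenever the singularities of $X$ are isolated, however degenerate they are. In particular every star flow is robustly entropy expansive. Part (1) is enough for the usual consequences.

\begin{corollary}\label{cor}
Let $X\in\mathfrak X^1(M)\setminus\HT$.
\begin{enumerate}
\item The map $\phi_1^X$ has a principal symbolic extension.
\item If $X_n\to X$ in $\mathfrak X^1(M)$ and $\mu_n\to\mu$, with $\mu_n$ invariant for $X_n$, then $\limsup h_{\mu_n}(\phi_1^{X_n})\le h_\mu(\phi_1^X)$.
\item The topological entropy is upper semicontinuous at $X$ on $\mathfrak X^1(M)$, and every continuous potential has an equilibrium state.
\end{enumerate}
\end{corollary}

A compact invariant set $\Lambda$ is \emph{partially hyperbolic} if the tangent flow has a dominated splitting $T_\Lambda M=E^s\oplus E^c\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded. One of $E^s,E^u$ may be trivial. Question 2 of \cite{RSY} asks whether entropy expansiveness survives the presence of singularities when $\dim E^c=2$. It does.

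\begin{maintheorem}\label{thm:B}
Let $\Lambda$ be a partially hyperbolic set of $X\in\mathfrak X^1(M)$ with $\dim E^c=2$. There are neighborhoods $U$ of $\Lambda$ and $\cU$ of $X$, and $\ep_*>0$, such that $h^*(\phi_1^Y|\Lambda_Y,\ep_*)=0$ for every $Y\in\cU$, where $\Lambda_Y=\bigcap_{t\in\R}\phi_t^Y(\overline U)$.
\end{maintheorem}

\begin{remark}\label{rem}
On a partially hyperbolic set one has $X\in E^c$, because the $E^s$ and $E^u$ components of $X$ are bounded invariant sections. If $\Lambda=M$, there are no singularities at all. Indeed, the strong stable and unstable leaves of a singularity are invariant, so $X$ would be tangent to them and hence vanish on them, which is absurd. Thus singularities matter in Theorem \ref{thm:B} only when $\Lambda\ne M$.
\end{remark}

These results concern perturbations of the vector field. Question 1 of \cite{RSY} asks whether, for $X\in\mathfrak X_2^1(M)$, the topological entropy is also upper semicontinuous at $\phi_1$ among $C^1$ diffeomorphisms. The answer is negative.

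\begin{maintheorem}\label{thm:C}
There are a $C^\infty$ vector field $X\in\mathfrak X^1_2(M)$ without singularities on a closed $4$-manifold, a constant $c>0$, and $C^\infty$ diffeomorphisms $f_n\to\phi_1^X$ in the $C^1$ topology, such that $\htop(f_n)\ge\htop(\phi_1^X)+c$ for all $n$.
\end{maintheorem}

Our method does not remove the hypothesis in part (2) of Theorem \ref{thm:A}.

\begin{question}
Is every $X\notin\HT$ entropy expansive, even if $\Sing X$ contains a nontrivial continuum?
\end{question}

In Section \ref{s:dom} we obtain uniform dominated splittings for ergodic measures. Section \ref{s:near} contains the main new argument, which carries a cone condition through an arbitrarily long passage near a singularity. In Section \ref{s:exp} we prove Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor}. The example is built in Section \ref{s:ex}.

\section{Dominated splittings for ergodic measures}\label{s:dom}

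At a regular point of a vector field $Y$ let $\cN_x=Y(x)^\perp$. The \emph{linear Poincar\'e flow} $\psi_t$ is $D\phi_t|\cN$ followed by the orthogonal projection to $\cN$. We write $\m(B)=\|B^{-1}\|^{-1}$. We always work in a neighborhood of $X$ on which $|Y|$ and $\|\nabla Y\|$ are bounded by a constant $Q$.

Fix $K\ge1$, $\lambda>0$ and an integer $\ell\ge1$. An ergodic measure $\mu$ of $\phi^Y_\ell$ with $\mu(\Sing Y)=0$ is \emph{admissible for $Y$} if there is a measurable $\psi_\ell$-invariant splitting $\cN=E\oplus F$ into nontrivial bundles, defined almost everywhere, such that:
\begin{itemize}
\item[(a)] the projections of $\cN$ onto $E$ and $F$ have norm at most $K$;
\item[(b)] $\|\psi_\ell|E\|\le e^{-4\lambda\ell}\,\m(\psi_\ell|F)$;
\item[(c)] $\int\log\m(\psi_\ell|F)\,d\mu\ge2\lambda\ell$;
\item[(d)] the Lyapunov exponents on $E$ are nonpositive.
\end{itemize}

\begin{proposition}\label{p:adm}
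If $X\notin\HT$, there are $K,\lambda$ and a neighborhood $\cU$ of $X$ with the following property. For all large $\ell$ and all $Y\in\cU$, every ergodic measure of $\phi_\ell^Y$ with positive entropy is admissible for $Y$ or for $-Y$.
\end{proposition}

Statements of this kind are well known, see \cite[Proposition 3.4]{LVY} for diffeomorphisms. To make clear that nothing is required of the singularities, we deduce it from three standard results.

\begin{itemize}
\item \emph{Ergodic closing lemma} \cite{W96}. If $\mu$ is ergodic for the flow of $Y$ and $\mu(\Sing Y)=0$, there are $Y_n\to Y$ and periodic orbits $\gamma_n$ of $Y_n$ whose invariant measures converge to $\mu$.
\item \emph{Franks' lemma} \cite[\S2.3]{GY}. Cut a periodic orbit into pieces of duration between $1$ and $2$. Any $\ep$-perturbation of the linear Poincar\'e maps of the pieces is realized by a perturbation of the vector field which does not change it on the orbit. The $C^1$ size of this perturbation tends to $0$ with $\ep$, independently of the orbit and locally uniformly in the vector field.
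\item \emph{Wen's theorem} \cite{W02}, \cite[Lemma 2.9]{GY}. If $X\notin\HT$, there are an open set $\cU\ni X$ and $L>0$ such that $\|\psi_L|\cN^s\|\le\frac12\m(\psi_L|\cN^u)$ along every hyperbolic periodic orbit of period at least $L$ of every $Y\in\cU$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{p:adm}]
Let $\cU,L$ be given by Wen's theorem. Take $Y\in\cU$ and a measure $\bar\mu$ which is ergodic for its flow and has positive entropy. Let $\chi_1\ge\dots\ge\chi_{d-1}$ be the exponents of $\psi$, and let $k$ be the number of positive ones. Ruelle's inequality for $\phi_{\pm1}$ gives $0<k<d-1$. Take $Y_n,\gamma_n$ from the ergodic closing lemma. The periods $\pi_n$ tend to infinity.

{\bf Realizing the exponents.} As in \cite{ABC}, we arrange that the exponents of $\gamma_n$ converge to the $\chi_j$. Given $\ep>0$ there is $C_\ep$ such that, for any $B,B'\in GL(d-1,\R)$, there are $R,R'$ within $\ep$ of the identity with
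\[
\|{\wedge^j}(B'RB)\|\ge\frac{\|{\wedge^j}B'\|\,\|{\wedge^j}B\|}{C_\ep},\qquad
|\operatorname{tr}{\wedge^j}(R'B)|\ge\frac{\|{\wedge^j}B\|}{C_\ep}\qquad\text{for all }j.
\]
Indeed, the maps $\wedge^jR$ span the endomorphisms of $\wedge^j\R^{d-1}$. So for endomorphisms $T_j,T_j'$ of norm one, the expressions $T_j'(\wedge^jR)T_j$ and $\operatorname{tr}((\wedge^jR)T_j)$ are nonzero polynomials in $R$. They are all nonzero at some $R$ in the $\ep$-ball, and compactness gives a uniform bound.

Cut $\gamma_n$ into blocks of duration $m$, the last one of duration in $[m,2m)$, with linear Poincar\'e maps $B_i$. Insert matrices $R$ successively between the blocks, and a matrix $R'$ at the end. The sum of the $j$ largest exponents becomes $\pi_n^{-1}\sum_i\log\|{\wedge^j}B_i\|+O_\ep(1/m)$. Choose $m$ so large that this error is less than $\ep$ and
\[
\int\sum_j\Big|\frac1m\log\|{\wedge^j}\psi_m\|-(\chi_1+\dots+\chi_j)\Big|\,d\bar\mu<\ep .
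\]
The integrand is bounded, and it is continuous in the vector field and the point wherever the point is regular. So the same inequality holds on $\gamma_n$ for large $n$. Averaging over the initial point of the first block, we find one for which all the new exponents are within $O(\ep)$ of the $\chi_j$. Now apply Franks' lemma and let $\ep\to0$. Finally, multiply the cocycles by $e^{-\delta_nt}$ with $\delta_n\to0$ slowly. After this the $\gamma_n$ are hyperbolic, with $\dim\cN^u=k$.

{\bf Passing to the limit.} Every regular point of $\operatorname{supp}\bar\mu$ is a limit of points of $\gamma_n$. By Wen's theorem, and the uniqueness of dominated splittings with given dimensions, the regular part of $\operatorname{supp}\bar\mu$ has a continuous invariant splitting $\cN=E\oplus F$ with $\dim F=k$ and $\|\psi_L|E\|\le\frac12\m(\psi_L|F)$. The bundle $F$ carries the $k$ largest exponents, so (d) holds. Domination gives (a) with $K=K(L,Q)$. If $4\lambda<L^{-1}\log2$, it also gives (b) for all $\ell$ larger than a constant depending on $L,Q,\lambda$.

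Let $\mu$ be ergodic for $\phi_\ell$, with positive entropy, and apply the above to $\bar\mu=\ell^{-1}\int_0^\ell(\phi_t)_*\mu\,dt$. Exponents are constant along orbits, so (a), (b), (d) hold for $\mu$. If (c) fails, then (b) gives $\int\log\|\psi_\ell|E\|\,d\mu\le-2\lambda\ell$. In that case $\mu$ is admissible for $-Y$, with $E$ and $F$ exchanged.
\end{proof}

\section{Nearby orbits and singularities}\label{s:near}

In this section $X$ is any $C^1$ vector field, and $K,\lambda$ are given. The linear Poincar\'e flow controls nearby orbits only at distances small compared with the speed, as in the scaled tubular neighborhoods of S.~Liao used in \cite{GY,SYY}. We will need such closeness only at the two ends of a passage near a singularity. The reason is that during a passage the flow direction first grows more slowly than $F$, and then grows almost as fast as the weakest direction of $F$, in this order. Each of the two phases has an invariant cone for the tangent flow, and one small time shift connects them.

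\subsection{The two phases of a passage}

\begin{lemma}\label{l:lin}
Let $\ell$ be large in terms of $d,Q,K,\lambda$, and let $\omega=e^{-(Q+\lambda)\ell}$. Let $A,B_0,\dots,B_{p-1}$ be real $d\times d$ matrices with $\|A\|\le Q$ and $\|B_j-e^{\ell A}\|\le\omega$. Let $v_{j+1}=B_jv_j\neq0$ and $1\le k<d$. Put $a_j=|v_{j+1}|/|v_j|$, and let $s_j$ be the $k$-th largest singular value of the map $\R^d/\R v_j\to\R^d/\R v_{j+1}$ induced by $B_j$. Then there is $q\in\{0,\dots,p\}$ such that
\[
a_j\le s_j/(4K)\quad\text{for }j<q,\qquad a_j\ge e^{-\lambda\ell}s_j\quad\text{for }j\ge q .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the $k$-th largest real part of an eigenvalue of $A$, counted with multiplicity, and let $\beta=\lambda/(20d)$. Choose $\theta\in[\chi-\lambda/4,\chi]$ and $\theta'\in[\chi,\chi+\lambda/4]$ at distance at least $2\beta$ from all the real parts. Let $\R^d=G\oplus H$ be the spectral splitting into real parts below and above $\theta$, with projections $P_G,P_H$. Then $\dim H\ge k$. Contour integration of the resolvent gives $K_1=K_1(d,Q,\lambda)\geq1$ such that
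\[
\|e^{tA}P_G\|\le K_1e^{(\theta-\beta)t},\qquad\|e^{-tA}P_H\|\le K_1e^{-(\theta+\beta)t}\qquad(t\ge0).
\]
In the same way $\|e^{\ell A}\|\le K_1e^{\theta'\ell}$ on the spectral subspace below $\theta'$, which has codimension less than $k$. Hence, for large $\ell$,
\begin{equation}\label{e:sup}
s_j\le K_1e^{\theta'\ell}+\omega\le e^{(\theta+\lambda)\ell}.
\end{equation}
Let $\mathcal C=\{w:|P_Hw|\ge|P_Gw|\}$. Since $\omega\le e^{(\theta-\beta)\ell}$, for large $\ell$ we have
\begin{equation}\label{e:dich}
|P_GB_jw|\le e^{(\theta-\beta/2)\ell}|w|\ \ (w\in\R^d),\qquad
|P_HB_jw|\ge e^{(\theta+\beta/2)\ell}|w|\ \ (w\in\mathcal C).
\end{equation}
In particular $B_j\mathcal C\subset\mathcal C$.

If $v_j\in\mathcal C$, then \eqref{e:dich} gives $a_j\ge e^{\theta\ell}$. By \eqref{e:sup}, the second inequality of the lemma holds.

If $v_{j+1}\notin\mathcal C$, then $|v_{j+1}|\le2|P_Gv_{j+1}|$, so $a_j\le e^{\theta\ell}$. For $h\in H$ and $z\in\R v_{j+1}$ we have $|P_Hz|\le|P_Gz|$, and therefore
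\[
2K_1|B_jh-z|\ge|P_HB_jh|-|P_GB_jh|\ge\big(e^{(\theta+\beta/2)\ell}-e^{(\theta-\beta/2)\ell}\big)|h| .
\]
So $H$ injects in $\R^d/\R v_j$, and for large $\ell$ the induced map expands its image by at least $4Ke^{\theta\ell}$. Thus $s_j\ge4Ke^{\theta\ell}$, and the first inequality of the lemma holds.

At most one index satisfies $v_j\notin\mathcal C$ and $v_{j+1}\in\mathcal C$. For this index one of the two inequalities holds trivially, once $e^{-\lambda\ell}\le1/(4K)$.
\end{proof}

Fix an integer $\ell$ as in Lemma \ref{l:lin}, with $e^{\lambda\ell}\ge100$. For $Y$ near $X$ write $g=\phi^Y_\ell$ and $x_j=g^j(x)$. Let $D\geq1$ bound $\|D\phi^Y_t\|$ for $|t|\le\ell$. Let $\mu$ be admissible for $Y$. For a typical point $x$ put
\[
a_j=\frac{|Y(x_{j+1})|}{|Y(x_j)|},\qquad u_j=\m(\psi_\ell|F_{x_j}),\qquad b_j=e^{-\lambda\ell}u_j .
\]
By (b), (c) and the ergodic theorem,
\begin{equation}\label{e:b}
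\|\psi_\ell|E_{x_j}\|\le\frac{b_j}{100},\qquad\prod_{j=0}^{n-1}\frac{b_j}3\longrightarrow\infty .
\end{equation}
Call the step $j$ \emph{weak} if $a_j\le u_j/2$, and \emph{strong} if $a_j\ge b_j$. Every step is weak or strong, possibly both. An interval of integers $[n,n']$ is \emph{ordered} if there is $q\in[n,n']$ such that the steps $n\le j<q$ are weak and the steps $q\le j<n'$ are strong. In particular $[n,n+1]$ is always ordered.

\begin{lemma}\label{l:ord}
There are $r>0$ and a neighborhood $\cU$ of $X$ such that the following holds for $Y\in\cU$ and $\mu,x$ as above. If $x_n,\dots,x_{n'-1}\in B(\sigma,r)$ for some $\sigma\in\Sing X$, then $[n,n']$ is ordered.
\end{lemma}

\begin{proof}
Use the orthonormal frame obtained by radial parallel transport from $\sigma$. If $r$ and $\cU$ are small, uniformly in $\sigma$, the matrices of the $Dg(x_j)$ are within $\omega$ of $e^{\ell DX(\sigma)}$. Apply Lemma \ref{l:lin} with $v_j=Y(x_j)$ and $k=\dim F$, so that the induced maps are $\psi_\ell$. It remains to check that $u_j\le s_j\le2Ku_j$. The first inequality is clear. For the second, let $F_0\subset F$ be a line on which $u_j$ is attained. Then $E\oplus F_0$ has codimension $k-1$ in $\cN$, and $\|\psi_\ell|E\oplus F_0\|\le2Ku_j$ by (a) and (b).
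\end{proof}

\subsection{Propagation of a cone}

Decompose $w\in T_{x_j}M$ as $w^Y+w^E+w^F$, with $w^Y\in\R Y(x_j)$. Let $b_*=e^{-\lambda\ell}/D$, a lower bound for the $b_j$, and let $\kappa=b_*/(400D)$. Define
\[
\|w\|_+=\max\{\kappa|w^Y|,|w^F|\},\qquad\|w\|=\max\{\|w\|_+,|w^E|\}.
\]
Then $\|w\|\le K|w|$ and $|w|\le3\|w\|/\kappa$. Let $\Delta_j$ be the block diagonal part of $Dg(x_j)$. It multiplies $|w^Y|$ by $a_j$ and acts as $\psi_\ell$ on $\cN$. The vector $Dg(w)-\Delta_jw$ is parallel to $Y$ and has length at most $2D\|w\|$, so its norm $\|\cdot\|$ is at most $b_*\|w\|/200$.

After shrinking $\cU$, the nonlinear part of $g$ in exponential charts has an arbitrarily small Lipschitz constant on balls of a uniform radius. So there is $\ep_0>0$, independent of $Y\in\cU$ and of $\mu$, such that whenever $|w|\le2\ep_0$, the vector $w'=\exp_{x_{j+1}}^{-1}g(\exp_{x_j}w)$ satisfies
\begin{equation}\label{e:step}
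\|w'-\Delta_jw\|\le b_j\|w\|/100 .
\end{equation}
In both of the following cases, \eqref{e:b} and \eqref{e:step} give $|w'^E|\le0.02\,b_j\|w\|$.

\begin{itemize}
\item[(W)] Suppose that the step is weak and $|w^F|=\|w\|$. Then $|w'^F|\ge0.99\,u_j\|w\|$ and $\kappa|w'^Y|\le0.51\,u_j\|w\|$. Hence
\[
|w'^F|=\|w'\|\ge0.49\,b_j\|w\|,\qquad|w'^E|\le\|w'\|/20 .
\]
\item[(S)] Suppose that the step is strong and $\|w\|_+\ge\|w\|/2$. Since $a_j,u_j\ge b_j$,
\[
\|w'\|_+=\|w'\|\ge0.49\,b_j\|w\|,\qquad|w'^E|\le\|w'\|/20 .
\]
\end{itemize}

We also need to shift time. In exponential charts the vector fields $Y\in\cU$ are uniformly Lipschitz. By Gronwall's inequality there is $C_1$ such that, for $|w|\le2\ep_0$ and all $\tau$ in a uniform neighborhood of $0$,
\begin{equation}\label{e:slide}
\big|\exp_x^{-1}\phi_\tau(\exp_xw)-w-\tau Y(x)\big|\le C_1|\tau|\big(|w|+|\tau||Y(x)|\big).
\end{equation}
Fix $\eta>0$ such that \eqref{e:slide} holds for $|\tau|\le4\eta$, and
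\[
2\eta Q\le\ep_0,\qquad360KC_1\eta\le\kappa .
\]

Let $y$ satisfy $d(x_j,y_j)\le\ep_0$ for all $j\ge0$, and write $w_j=\exp_{x_j}^{-1}y_j$. A time $n\ge0$ is \emph{synchronous} if $|w_n|\le\eta|Y(x_n)|$. At such a time, \eqref{e:slide} and the intermediate value theorem give $\tau_n$ with
\[
|\tau_n|\le2|w_n|/|Y(x_n)|\le2\eta,\qquad\bar w_n:=\exp_{x_n}^{-1}\phi_{\tau_n}(y_n)\in\cN_{x_n}.
\]
Moreover
\begin{equation}\label{e:normal}
|\bar w_n-w_n^E-w_n^F|\le6C_1|w_n|^2/|Y(x_n)| .
\end{equation}

\begin{lemma}\label{l:pass}
Let $n<n'$ be synchronous times such that $[n,n']$ is ordered. If $|\bar w_n^F|>|\bar w_n^E|$, then
\[
|\bar w_{n'}^F|>|\bar w_{n'}^E|\qquad\text{and}\qquad\|\bar w_{n'}\|\ge\|\bar w_n\|\prod_{j=n}^{n'-1}\frac{b_j}3 .
\]
\end{lemma}

\begin{proof}
Let $q$ be as in the definition of an ordered interval. We follow the orbit of $\phi_{\tau_n}(y)$ until time $q$, and the orbit of $\phi_{\tau_{n'}}(y)$ afterwards. Both stay within $\ep_0+2\eta Q\le2\ep_0$ of the orbit of $x$. By (W), the vector $w=\exp_{x_q}^{-1}\phi_{\tau_n}(y_q)$ satisfies $|w^F|=\|w\|$.

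Put $\tau=\tau_{n'}-\tau_n$, $z=w+\tau Y(x_q)$ and $\tilde w=\exp_{x_q}^{-1}\phi_{\tau_{n'}}(y_q)$. The vectors $z$ and $w$ have the same $E$ and $F$ components, so $\|z\|_+=\|z\|\ge\|w\|$. Using $|\tau Y(x_q)|\le|z|+|w|$ in \eqref{e:slide}, we get
\[
\|\tilde w-z\|\le4KC_1\eta\,(2|w|+|z|)\le36KC_1\eta\,\kappa^{-1}\|z\|\le\|z\|/10 .
\]
Hence $\|\tilde w\|_+\ge0.9\|z\|\ge\|\tilde w\|/2$ and $\|\tilde w\|\ge0.9\|w\|$. So (S) applies from time $q$ to time $n'$. The growth estimate follows, since $0.9\cdot0.49>1/3$.

If $q<n'$, then (S) gives $|\bar w^E_{n'}|\le\|\bar w_{n'}\|/20$. If $q=n'$, then (W) gives $|z^E|\le\|z\|/20$, so $|\bar w_{n'}^E|\le0.15\|z\|<\|\bar w_{n'}\|$. In both cases $\bar w_{n'}^Y=0$, so the norm of $\bar w_{n'}$ is attained only by its $F$ component.
\end{proof}

\subsection{Synchronized orbits separate slowly}

We say that $y$ is \emph{synchronized with} $x$ if $d(x_j,y_j)\le\ep_0$ for all $j\ge0$, and every interval $[n,n']\subset[0,\infty)$ with no synchronous time in its interior is ordered.

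\begin{lemma}\label{l:cone}
For $\mu$-almost every $x$, every $y$ synchronized with $x$, and every synchronous time $n$,
\[
|w_n^F|\le|w_n^E|+12KC_1|w_n|^2/|Y(x_n)| .
\]
\end{lemma}

\begin{proof}
By \eqref{e:normal} it is enough to exclude $|\bar w_n^F|>|\bar w_n^E|$. Suppose that this inequality holds. By Lemma \ref{l:pass} it holds at all later synchronous times. If there are infinitely many of them, the same lemma and \eqref{e:b} show that the bounded vectors $\bar w_{n'}$ tend to infinity, a contradiction.

Otherwise let $n_1$ be the last synchronous time. All intervals $[n_1,n']$ are ordered. If some step $j\ge n_1$ is not weak, then all later steps are strong, and $|Y(x_{n'})|\to\infty$ by \eqref{e:b}. So all steps $j\geq n_1$ are weak. Then (W) and \eqref{e:b} show that the distance from $x_j$ to $\phi_{\tau_{n_1}}(y_j)$ tends to infinity, which is again impossible.
\end{proof}

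The next lemma uses (d), in the spirit of \cite{CY}.

\begin{lemma}\label{l:slow}
Let $\delta>0$. There is a measurable function $n_0$, finite $\mu$-almost everywhere, such that for $n\ge n_0(x)$ and every $y$ synchronized with $x$,
\[
d(x,y)\le e^{-4\delta n}\quad\Longrightarrow\quad d(x_j,y_j)\le e^{-2\delta n}\ \text{ for }0\le j\le n .
\]
\end{lemma}

\begin{proof}
The exponent of the flow direction is zero, by recurrence. So for almost every $x$ and large $n$ we have $|Y(x_j)|\ge e^{-\delta n}$ for $0\le j\le n$. Let
\[
\xi_m(x)=\log\max\big\{1,\ |Y(x_m)|/|Y(x)|,\ \|\psi_{m\ell}|E_x\|\big\}.
\]
By (d), $\xi_m/m\to0$ in $L^1(\mu)$. The limits of the Birkhoff averages of $\xi_m/m$ under $g^m$ then also tend to $0$ in $L^1$, and almost everywhere along a subsequence. Thus for almost every $x$ there are $m$ and $C_x$ with
\begin{equation}\label{e:xi}
\prod_{i<p}3e^{\xi_m(x_{im})}\le C_xe^{\delta mp}\qquad\text{for all }p .
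\end{equation}
Define $\|\cdot\|'$ like $\|\cdot\|$, with $\kappa'=D^{-m}/2$ in place of $\kappa$.

Suppose that $(i+1)m\le n$ and $|w_{im}|\le e^{-5\delta n/2}$. Write $w=w_{im}$, $w'=w_{(i+1)m}$ and $\xi=\xi_m(x_{im})$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $i$ and $y$. We have $w'=Dg^m(w)+o(1)|w|$. Also $|w'|/|Y(x_{(i+1)m})|=o(1)$, so $(i+1)m$ is synchronous and Lemma \ref{l:cone} applies. Therefore
\begin{gather*}
|w'^E|\le(e^\xi+o(1))\|w\|',\qquad|w'^F|\le|w'^E|+o(1)\|w\|',\\
\kappa'|w'^Y|\le(e^\xi+2\kappa'D^m+o(1))\|w\|' .
\end{gather*}
Thus $\|w'\|'\le3e^\xi\|w\|'$ for large $n$. By \eqref{e:xi} and induction, $|w_{im}|\le C'_xe^{-3\delta n}\le e^{-5\delta n/2}$ whenever $im\le n$, provided $n$ is large. Intermediate times cost a factor of at most $D^m$. The lower bound on $n$ depends only on $Y$, $\delta$, $m$, $C_x$ and the sequence $|Y(x_j)|$, so it can be chosen measurably.
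\end{proof}

\section{Entropy expansiveness}\label{s:exp}

We keep the constants of Section \ref{s:near}, chosen so that they serve for both $X$ and $-X$. Since $h^*(\phi_1,\ep)\le h^*(g,\ep)/\ell$, it is enough to estimate $h^*(g,\ep)$. Let $2\ep\le\ep_0$. Following Ledrappier \cite{Led}, consider
\[
Z=\{(z,x):d(g^nz,g^nx)\le\ep\ \ \forall n\in\Z\}.
\]
The fibers of the first projection are the sets $B_\infty(z,\ep)$. The conditional variational principle \cite{LW,DS} states that, for a factor map between compact systems of finite entropy, the supremum of the topological entropies of the fibers equals the supremum of the relative metric entropies. So
\begin{equation}\label{e:vp}
h^*(g,\ep)=\sup_\nu\big(h_\nu(g\times g)-h_{\nu_1}(g)\big),
\end{equation}
where $\nu$ runs over the ergodic measures on $Z$ and $\nu_1$ is the first marginal. Let $\mu$ be the second marginal. If $h_\mu(g)=0$, the difference in \eqref{e:vp} is zero. The difference is also unchanged when time is reversed.

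Suppose now that $\mu$ is admissible for $Y$. We add a clock which runs at the speed of the flow. Put $r_1=r/(2\ell D)$, $\Omega=Z\times[0,1)$, $\mathbb P=\nu\times\mathrm{Leb}$, and
\[
T(z,x,\vartheta)=\big(gz,\ gx,\ \vartheta+|Y(x)|/r_1\bmod1\big).
\]
The map $T$ preserves $\mathbb P$. A countable partition $\cS$ of $\Omega$ is \emph{synchronizing} if, for almost every $(z,x,\vartheta)$ and every $(z,y,\vartheta')$ with the same $\cS$-itinerary, $y$ is synchronized with $x$.

\begin{proposition}\label{p:ent}
If $\cS$ is synchronizing, then $h_\nu(g\times g)-h_{\nu_1}(g)\le H_{\mathbb P}(\cS)$.
\end{proposition}

\begin{proof}
We may assume that $H_{\mathbb P}(\cS)<\infty$. There are finite partitions $\cP$ of $M$, of arbitrarily small diameter, such that
\[
\mu\{x:\overline B(x,t)\not\subset\cP(x)\}\le C_{\cP}\,t\qquad\text{for all }t>0 .
\]
Indeed, take the partition generated by a finite cover by small balls $B(p,s)$, with each radius chosen where the monotone function $s\mapsto\mu(B(p,s))$ is differentiable. View $\cP$ as a partition of $\Omega$ through the coordinate $x$. Let $\mathcal Z$ be the $\sigma$-algebra generated by $z$, and let $\cA=\mathcal Z\vee\bigvee_{j\in\Z}T^j\cS$. The left side of the inequality is the supremum of $h(T,\cP\mid\mathcal Z)$ over such $\cP$. By the relative Pinsker formula,
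\[
h(T,\cP\mid\mathcal Z)\le h(T,\cS\mid\mathcal Z)+h(T,\cP\mid\cA)\le H_{\mathbb P}(\cS)+h(T,\cP\mid\cA).
\]
We show that the last term vanishes.

Fix $\delta>0$. Let $R_n$ be the set of points with $n\ge n_0(x)$ and $\overline B(x_j,e^{-2\delta n})\subset\cP(x_j)$ for $0\le j\le n$. Then $\mathbb P(R_n)\to1$. Partition $M$ into at most $Ce^{4d\delta n}$ cells of diameter at most $e^{-4\delta n}$. By Lemma \ref{l:slow}, two typical points of $R_n$ which lie in the same atom of $\cA$ and in the same cell belong to the same element of $\cP^n=\bigvee_{j<n}T^{-j}\cP$. Therefore
\[
H(\cP^n\mid\cA)\le\log2+\log(Ce^{4d\delta n})+(1-\mathbb P(R_n))\,n\log\#\cP .
\]
So $h(T,\cP\mid\cA)\le4d\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Take $K,\lambda$ from Proposition \ref{p:adm}, and $\ell$ large enough for that proposition and for Section \ref{s:near}. Reversing time if necessary, we only need to consider measures $\nu$ in \eqref{e:vp} for which $\mu$ is admissible for $Y$.

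Put $\rho=2\ep/\eta$. If $(z,x),(z,y)\in Z$, then $d(x_j,y_j)\le2\ep$ for all $j$. So every time $j\geq0$ with $|Y(x_j)|\ge\rho$ is synchronous. We will also use the estimate
\begin{equation}\label{e:move}
d(x_{j-1},x_j)\le\ell D\,|Y(x_j)| .
\end{equation}

{\bf Totally disconnected singular set.} Cover $\Sing X$ by finitely many open sets $U_i$ with disjoint closures, each contained in a ball $B(\sigma_i,r/2)$ with $\sigma_i\in\Sing X$. Shrink $\cU$ and take $\ep$ so small that $\{|Y|<\rho\}\subset\bigcup U_i$ for all $Y\in\cU$, and that $\ell D\rho$ is smaller than $r/2$ and than the distances between the $U_i$.

Let $n'\ge n+2$, and suppose that $[n,n']$ has no synchronous time in its interior. By \eqref{e:move}, the points $x_{n+1},\dots,x_{n'-1}$ lie in a single $U_i$, and $x_n\in B(\sigma_i,r)$. By Lemma \ref{l:ord}, the interval is ordered. Hence the trivial partition is synchronizing. Proposition \ref{p:ent} and \eqref{e:vp} give $h^*(g,\ep)=0$, which proves part (2).

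{\bf Arbitrary singular set.} Now an orbit may drift slowly along $\Sing X$. We record its position accurately each time the clock completes a turn. Countable partitions adapted to the speed were used, with a different construction, in \cite{SYY}.

Shrink $\cU$ and take $\ep$ so small that $|Y(x)|<\rho$ implies $d(x,\Sing X)<r/2$ for all $Y\in\cU$. For $i\ge0$ let
\[
W_i=\big\{(z,x,\vartheta):2^{-i-1}\rho\le|Y(x)|<2^{-i}\rho,\ \ \vartheta+|Y(x)|/r_1\ge1\big\}.
\]
Then $p_i=\mathbb P(W_i)\le2^{-i}\rho/r_1=C2^{-i}\ep$. Divide $W_i$ according to the position of $x$ in a partition of $M$ into $N_i\le C(2^i/\ep)^d$ cells of diameter at most $2^{-i}\ep$. Let $\cS$ consist of all these pieces and of the complement of $\bigcup W_i$. Since $-t\log t$ is increasing near $0$, and $-(1-t)\log(1-t)\le t$, for small $\ep$ we get
\[
H_{\mathbb P}(\cS)\le\sum_ip_i\big(1+\log(1/p_i)+\log N_i\big)\le C\ep\log(1/\ep).
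\]
The constant does not depend on $Y$ or $\nu$.

Let $(z,x,\vartheta)$ and $(z,y,\vartheta')$ have the same itinerary. If $T^j(z,x,\vartheta)\in W_i$, then $d(x_j,y_j)\le2^{-i}\ep\le\eta|Y(x_j)|$, so $j$ is synchronous. Let $n'\ge n+2$, and suppose that $[n,n']$ has no synchronous time in its interior. For $n<j<n'$ we have $|Y(x_j)|<\rho$, and the clock does not complete a turn. Hence $\sum_{n<j<n'}|Y(x_j)|<r_1$. By \eqref{e:move}, the points $x_n,\dots,x_{n'-1}$ are within $r/2$ of $x_{n+1}$, which is within $r/2$ of a singularity of $X$. By Lemma \ref{l:ord}, the interval is ordered.

So $\cS$ is synchronizing. Proposition \ref{p:ent} and \eqref{e:vp} give part (1). \qed

\subsection{Proof of Corollary \ref{cor}}

Asymptotically entropy expansive maps have principal symbolic extensions \cite{BFF}, which gives (1). For (2), take a finite partition $\cP$ of diameter less than $\ep$ with $\mu(\partial\cP)=0$. By Bowen's inequality \cite{Bow72},
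\[
h_{\mu_n}(\phi_1^{X_n})\le h_{\mu_n}(\phi_1^{X_n},\cP)+h^*(\phi_1^{X_n},\ep).
\]
The upper limit of the first term on the right is at most $h_\mu(\phi_1^X,\cP)$. The second term is at most $C\ep\log(1/\ep)$ for large $n$. Letting $\ep\to0$ proves (2). Part (3) follows from (2), the variational principle, and the compactness of the space of probability measures. \qed

\subsection{Proof of Theorem \ref{thm:B}}

For small $U$ and $\cU$, the sets $\Lambda_Y$ are partially hyperbolic with uniform constants, and $Y\in E^c$ on $\Lambda_Y$ by Remark \ref{rem}. We use \eqref{e:vp} for $g|\Lambda_Y$. Let $\mu$ be an ergodic measure of $g|\Lambda_Y$ with positive entropy. The line bundle $E^c/\R Y$ has a single exponent. Reversing time if necessary, assume that it is nonpositive. Then $E^u$ is nontrivial by Ruelle's inequality.

Let $E$ and $F$ be the orthogonal projections to $\cN$ of $E^s\oplus E^c$ and of $E^u$. Then (d) holds. The angle between $E^u$ and $E^s\oplus E^c$ is bounded below, so (a) holds with a uniform $K$, and there is a uniform $c>0$ such that
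\[
\m(\psi_\ell|F)\ge c\,\m(D\phi_\ell|E^u),\qquad
\max\Big\{\frac{|Y\circ\phi_\ell|}{|Y|},\ \|\psi_\ell|E\|\Big\}\le\|D\phi_\ell|E^s\oplus E^c\| .
\]
Choose $\lambda$ small and $\ell$ large in terms of the constants of partial hyperbolicity. Then $\mu$ is admissible and every step is weak. So every interval is ordered, and the trivial partition is synchronizing. Proposition \ref{p:ent} gives $h^*(g|\Lambda_Y,\ep_0/2)=0$. \qed

\section{No upper semicontinuity among diffeomorphisms}\label{s:ex}

We choose a flow with measures of almost maximal entropy whose center exponents have opposite signs. Along orbits which alternate between these measures, the center is first compressed and then stretched. In between we insert a snake-like perturbation, as in \cite{DN}. The entropy gained is of first order in the center exponent, while the entropy lost in the base is of second order.

\begin{proof}[Proof of Theorem \ref{thm:C}]
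Let $A$ be a hyperbolic automorphism of $\T^2$, with entropy $h$. Let $V$ be the quotient of $\T^2\times\R$ by $(p,s+1)\sim(Ap,s)$, and let $M=V\times\T^1$. For $0\le s\le1$ define
\[
X(p,s,z)=\partial_s+\chi(s)\beta(p)\zeta(z)\,\partial_z .
\]
All the functions are smooth. The function $\chi$ is supported in $(1/8,3/8)$ and has integral $1$, and $\zeta(z)=z$ near $z=0$. The function $\beta$ has Lebesgue mean zero and $\beta(0)\neq0$, so it is not cohomologous to a constant. If $\beta$ is $C^1$ small, then $X\in\mathfrak X^1_2(M)$. Sequences of circle homeomorphisms have zero entropy, so Bowen's fiber inequality \cite{Bow71} gives $\htop(\phi_1)=h$.

{\bf Orbits in the base.} Let $\mu_\theta$ be the equilibrium state of $\theta\beta$ for $A$. By the formulas for the derivatives of the pressure \cite{PP},
\[
\int\beta\,d\mu_\theta=\sigma^2\theta+O(\theta^2),\qquad h_{\mu_\theta}(A)=h-O(\theta^2),\qquad\sigma^2>0 .
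\]
Fix a small $\theta>0$, and put $t=\sigma^2\theta/2$, $\mu_+=\mu_\theta$ and $\mu_-=\mu_{-2\theta}$. Then
\[
\int\beta\,d\mu_+>t,\qquad\int\beta\,d\mu_-+\int\beta\,d\mu_+<0,\qquad h_{\mu_\pm}(A)>h-t/4 .
\]
For $p\in\T^2$ and $n\in\Z$ write $p_n=A^{(2N+1)n}p$ and
\[
U_n=\sum_{j=0}^{N}\beta(A^jp_n),\qquad V_n=\sum_{j=N+1}^{2N}\beta(A^jp_n).
\]
Katok's entropy formula \cite{Kat} and the ergodic theorem provide large separated sets of orbit segments which are typical for $\mu_-$ and for $\mu_+$. We concatenate them alternately, using specification. For every large $N$ this gives an alphabet with at least $e^{2N(h-t/4)}$ letters, and a point $p$ for each two-sided sequence of letters, such that
\begin{equation}\label{e:UV}
V_n\ge tN,\qquad U_n+V_n\le0\qquad\text{for all }n .
\end{equation}
Moreover, sequences which differ at position $n$ give points $p_n$ whose distance is at least a positive constant depending on $N$.

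{\bf The perturbation.} Let $\alpha>0$ be small, $\rho=1/(10N)$ and $k\ge1/\rho$. Let $\varrho$ be a bump function equal to $1$ on $[-1,1]^2$ and supported in $[-2,2]^2$. Define $\Psi$ for $|s|,|z|\le2\rho$ by
\begin{align*}
\Psi(p,s,z)&=\big(p,\ s+\alpha z\,\varrho(s/\rho,z/\rho),\ z\big),\\
\Psi(p,\tfrac12+s,z)&=\big(p,\ \tfrac12+s,\ z+\alpha k^{-1}\sin(ks)\,\varrho(s/\rho,z/\rho)\big),
\end{align*}
and let $\Psi$ be the identity elsewhere. It is a diffeomorphism at $C^1$ distance $O(\alpha)$ from the identity, uniformly in $N$ and $k$. Put
\[
f=\Psi\circ\phi_{1+1/(2N)} .
\]
Then $f\to\phi_1$ in the $C^1$ topology as $\alpha\to0$ and $N\to\infty$.

The map $\phi_{1+1/(2N)}$ permutes cyclically the levels $s=j/(2N)$. An orbit starting very near $\{s=z=0\}$ therefore meets the support of $\Psi$, during its first $2N$ steps, only at steps $N$ and $2N$. For such an orbit, $f^{2N}(p_n,s_n,z_n)=(p_{n+1},s_{n+1},z_{n+1})$, where
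\[
z_{n+1}=e^{V_n}\big(e^{U_n}z_n+\alpha k^{-1}\sin(ks_n)\big),\qquad s_{n+1}=s_n+\alpha z_{n+1}.
\]
In the variable $S_n=ks_n$ this reads
\begin{equation}\label{e:rec}
\sin S_n=\Theta_n(S):=\frac{S_{n+1}-S_n-e^{U_n+V_n}(S_n-S_{n-1})}{\alpha^2e^{V_n}} .
\end{equation}

{\bf Counting orbits.} We solve \eqref{e:rec} by the anti-integrable method of \cite{AA}. Let $R=\alpha^2e^{tN}/8$, with $N$ so large that $R$ is large. On sequences with $\sup|S_n|\le R$, the bounds \eqref{e:UV} show that $|\Theta_n|\le1/2$ and that $\Theta_n$ is $(2R)^{-1}$-Lipschitz in the supremum norm. Choose any integers $m_n$ with $2\pi|m_n|+1\le R$. There are at least $R/4$ choices for each $n$. The map
\[
(S_n)\mapsto\big(2\pi m_n+\arcsin\Theta_n(S)\big)
\]
is a contraction of this set of sequences, and its fixed point solves \eqref{e:rec}.

Set $s_n=S_n/k$ and $z_n=(S_n-S_{n-1})/(\alpha k)$. Take $k$ very large in terms of $N$ and $\alpha$. Then the corresponding trajectories stay in the region where $\zeta(z)=z$, and they meet the support of $\Psi$ only where $\varrho=1$. So they are true orbits of $f^{2N}$. Different values of $m_n$ give values of $s_n$ at distance at least $1/k$. Counting both the letters and the integers $m_n$, we obtain
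\[
\htop(f)\ge\frac1{2N}\log\Big(e^{2N(h-t/4)}\,\frac R4\Big)=h+\frac t4+\frac1{2N}\log\frac{\alpha^2}{32}.
\]
Let $\alpha\to0$, and for each $\alpha$ take $N$ large enough. The theorem follows with $c=t/5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} F. Abdenur, C. Bonatti and S. Crovisier, \emph{Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms}, Israel J. Math. 183 (2011).

\bibitem{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D 43 (1990).

\bibitem{Bow71} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971).

\bibitem{Bow72} R. Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. 164 (1972).

\bibitem{BFF} M. Boyle, D. Fiebig and U. Fiebig, \emph{Residual entropy, conditional entropy and subshift covers}, Forum Math. 14 (2002).

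\bibitem{Buz} J. Buzzi, \emph{Intrinsic ergodicity of smooth interval maps}, Israel J. Math. 100 (1997).

\bibitem{CY} Y. Cao and D. Yang, \emph{On Pesin's entropy formula for dominated splittings without mixed behavior}, J. Differential Equations 261 (2016).

\bibitem{Dow} T. Downarowicz, \emph{Entropy in dynamical systems}, Cambridge Univ. Press, 2011.

\bibitem{DN} T. Downarowicz and S. Newhouse, \emph{Symbolic extensions and smooth dynamical systems}, Invent. Math. 160 (2005).

\bibitem{DS} T. Downarowicz and J. Serafin, \emph{Fiber entropy and conditional variational principles in compact non-metrizable spaces}, Fund. Math. 172 (2002).

\bibitem{GY} S. Gan and D. Yang, \emph{Morse--Smale systems and horseshoes for three dimensional singular flows}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018); arXiv:1302.0946.

\bibitem{Kat} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980).

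\bibitem{Led} F. Ledrappier, \emph{A variational principle for the topological conditional entropy}, Lecture Notes in Math. 729, Springer, 1979.

\bibitem{LW} F. Ledrappier and P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. 16 (1977).

\bibitem{LL} M. Li and X. Liu, \emph{Thermodynamic formalism for singular flows}, arXiv:2604.26936.

\bibitem{LTTY} G. Liao, H. Tao, Y. Tong and J. Yang, \emph{Continuity properties of partial entropy}, arXiv:2605.13273.

\bibitem{LVY} G. Liao, M. Viana and J. Yang, \emph{The entropy conjecture for diffeomorphisms away from tangencies}, J. Eur. Math. Soc. 15 (2013); arXiv:1012.0514.

\bibitem{PYY1} M. J. Pacifico, F. Yang and J. Yang, \emph{Entropy theory for sectional hyperbolic flows}, arXiv:1901.07436.

\bibitem{PYY2} M. J. Pacifico, F. Yang and J. Yang, \emph{An ergodic spectral decomposition theorem for singular star flows}, arXiv:2506.19989.

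\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{RSY} M. Rold\'an, R. Saghin and J. Yang, \emph{Entropy of partially hyperbolic flows with center dimension two}, arXiv:1811.01002.

\bibitem{SYY} Y. Shi, F. Yang and J. Yang, \emph{A countable partition for singular flows, and its application on the entropy theory}, arXiv:1908.01380.

\bibitem{W96} L. Wen, \emph{On the $C^1$ stability conjecture for flows}, J. Differential Equations 129 (1996).

\bibitem{W02} L. Wen, \emph{Homoclinic tangencies and dominated splittings}, Nonlinearity 15 (2002).

\end{thebibliography}

\end{document}
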